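\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tL}{\widetilde L}
\newcommand{\hv}{\hat v}
\newcommand{\low}{\ {\rm low}}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf The String Susceptibility of Dynamical Triangulations\\[4pt]
with Bounded Coordination Number}
\end{center}

\begin{abstract}
We prove that dynamical triangulations of the sphere whose vertices have
order five, six or seven have string susceptibility exponent
$\gamma_s=-1/2$, with no logarithmic correction. The same holds for every
cut-off $D\ge7$ on the order and for arbitrary positive vertex weights, and
hence in the presence of an $R^2$ term of any strength. Loops and multiple
edges are allowed. The proof rests on a quadratic identity for planar maps in
which both vertex and face orders are weighted.
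\end{abstract}

Sums over triangulations provide a lattice definition of two-dimensional
quantum gravity, and in the soluble cases without matter their string
susceptibility exponent is $\gamma_s=-1/2$ \cite{generic}. Those solutions
let a vertex have any number of neighbors. In a fluid membrane this number is
bounded, and in a theory of gravity a bound on the curvature at the lattice
scale ought to be irrelevant. Bowick, Catterall and Thorleifsson \cite{BCT}
tested this by simulating {\it minimal} triangulations, with orders five, six
and seven only. With 4000 vertices they found $\gamma_s=-0.53(3)$, using an
algorithm whose ergodicity they left open.

The analytic difficulty is that vertices and faces are constrained together.
The character expansion for such dually weighted graphs \cite{DI} has been
solved for quadrangulations whose vertex orders are even, unbounded and
specially weighted \cite{KSW}. For bounded orders, loop equations were
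written down in \cite{COT} but not solved. Triangulations with a {\it lower}
bound on the order have been enumerated \cite{lower}. So have those with
orders at most six, but these have no negative curvature and their number
grows only as a power of the area \cite{convex}. We know of no earlier
derivation of $\gamma_s$ for any finite cut-off above six.

In this letter we derive it for all of them. Fix $D\ge7$ and weights
$t_1,\dots,t_4\ge0$ and $t_5,\dots,t_D>0$, and put $t_q=0$ for $q>D$. Let
\begin{equation}
Z(\mu)=\sum_A e^{-\mu A}Z(A),\qquad
Z(A)=\sum_{\Delta}\frac1{|{\rm Aut}\,\Delta|}\prod_{i=1}^A t_{q_i}.
\end{equation}
The second sum runs over all gluings $\Delta$ of triangles into an oriented
sphere with $A$ vertices, of orders $q_i$. Our result is that {\it there is a
finite $\mu_c$ such that}
\begin{eqnarray}
-Z'''(\mu)&\asymp&(\mu-\mu_c)^{-1/2}\qquad(\mu\downarrow\mu_c),
\label{main}\\
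\sum_{A\ge n}Z(A)\,e^{-\mu_cA}&\asymp&n^{-5/2}\qquad\qquad\quad(n\to\infty).
\label{tail}
\end{eqnarray}
Here $\asymp$ means that the ratio of the two sides lies between positive
constants. The singular part of $Z(\mu)$ is by definition of order
$(\mu-\mu_c)^{2-\gamma_s}$, so $\gamma_s=-1/2$. The minimal model is the case
$D=7$, $t_5=t_6=t_7=1$, with the other weights zero. We work in the class
called degenerate in \cite{BCT}, which is the one generated by the matrix
model. The simulations also excluded loops and multiple edges, and our proof
does not cover that variant.

We first derive a quadratic identity by equating the zeros and poles of a
function on a curve of rational maps. This is the idea behind Kontsevich's
recursion for plane curves \cite{KM}, whose solution has the same exponent
\cite{P2}. Its use here was suggested by Rossi's relation between branched
covers and the quantum cohomology of orbifold spheres \cite{Rossi}. We do not
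solve the identity. We turn it into an eigenvalue problem for a positive
matrix, and show that positivity forces a square-root singularity for
surfaces with one defect. In the second part of the letter the defect is
removed by surgery.

\medskip

We begin by enlarging the model. A {\it dessin} of degree $d$ is a transitive
triple of permutations of $d$ letters, with $\sigma_1\sigma_2\sigma_3=1$ and
$d+2$ cycles in all. Equivalently, it is a rational function branched over at
most three points $y_1,y_2,y_3$. The cycles of $\sigma_c$ are its points of
color $c$, and colors $1,2,3$ stand for edges, faces and vertices. A point of
color $c$ and length $k$ has {\it type} $\alpha=(c,k)$, and we also write
$\alpha$ for $k$. Types are added within a color. A term containing a sum of
types of different colors is zero.

Let $F(s)$ count dessins with a factor $1/|{\rm Aut}|$ and a weight
$s_\alpha$ for each point of type $\alpha$. Denote its first three
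derivatives by $F_\alpha$, $M_{\alpha\beta}$ and $T_{\alpha\beta\gamma}$. Put
$(D_1,D_2,D_3)=(2,3,D)$. Let $I$ be the set of types with $k\le D_c$, and
call a type {\it low} if $k<D_c$. After differentiating we always set
$s_\alpha=0$ outside $I$. Write $e=(1,2)$ for the ordinary edge. The
{\it physical ray} $s(g)$ has $s_e=g$, $s_{(2,3)}=1$, $s_{(3,q)}=t_q$ and all
other weights zero. On it $F=\sum_AZ(A)g^{3A-6}$.

For each color the operator
$\cD_c=\sum_{\alpha\in c}\alpha s_\alpha\partial_\alpha$ multiplies a dessin
by its degree. Put $\cD=\cD_1$ and $G_\alpha=\partial_\alpha\cD F$. Since
there are $d+2$ cycles, for every color $c$ we have
\begin{equation}
G_\alpha=\delta_{\alpha\in c}\,\alpha F_\alpha+\sum_{i\in c}is_iM_{\alpha i},
\qquad
\kappa G_\alpha=\sum_{i\low}\epsilon_is_iM_{\alpha i}
-(2-\epsilon_\alpha)F_\alpha,
\label{euler}
\end{equation}
where $\epsilon_{(c,k)}=1-k/D_c$ and $\kappa=\frac16-\frac1D>0$. Define
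matrices indexed by types,
\begin{equation}
\begin{gathered}
N_{\alpha\beta}=\alpha\delta_{\alpha\beta},\qquad H_{ij}=s_{i+j},\qquad
S=NH+HN,\\
(L_0f)_\alpha=\sum_js_jf_{\alpha+j}+\sum_{i+j=\alpha}iF_if_j,\\
L=L_0+MNH,\qquad \tL=N^{-1}L_0N-MHN .
\end{gathered}
\end{equation}
Only low types occur in $H$, so every row of $L$ and $\tL$ is finite. Note
that
\begin{equation}
\alpha\,((\tL-L)f)_\alpha=\sum_jjs_jf_{\alpha+j}
-\sum_{i+j=\alpha}i^2F_if_j-\alpha(MSf)_\alpha .
\label{K}
\end{equation}

\medskip\noindent{\bf(i)} {\it As formal power series,}
\begin{equation}
\beta\,(LM)_{\alpha\beta}=(L_0NM)_{\beta\alpha}
+(\alpha+\beta)F_{\alpha+\beta}.
\label{master}
\end{equation}

To prove this, take the $y_c$ finite. Consider rational functions $f$ with
given ramification over them, with distinct marked points $P_\alpha,P_\beta$
of types $\alpha,\beta$, and with one further simple critical point $P_0$.
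They form a finite unramified cover of the thrice-punctured sphere of values
$y=f(P_0)$. Choose the coordinate $x$ in which $P_\beta=0$, $P_0=1$ and
$P_\alpha=\infty$, and write $f(x)=f(0)+Rx^\beta+\cdots$. The product of $R$
over a fiber is holomorphic and nonzero in $y$, so its orders at the three
punctures add up to zero.

These orders follow from the standard degeneration of covers \cite{HM}. As
$\varepsilon=y-y_c\to0$, the monodromy $\sigma_c$ is multiplied by a
transposition $\tau$, and there are two possibilities.

If $\tau$ joins cycles of lengths $i$ and $j$, the limit is one dessin. A
small sphere carrying $P_0$ and the two points is attached to it by a node of
local degree $i+j$. Given the dessin and the node, there are $i+j$ choices of
$\tau$ with the two points distinguished.

If $\tau$ splits a cycle of length $i+j$, the count of cycles shows that the
limit consists of two dessins. They are attached, by nodes of degrees $i$ and
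$j$, to a small sphere carrying $P_0$ and the point of length $i+j$. There
are $ij$ choices of $\tau$.

On the small sphere $f-y_c$ is of order $\varepsilon$, and a node of degree
$m$ has neck parameter of order $\varepsilon^{1/m}$. Hence
$|R|\asymp|\varepsilon|$ if $P_\beta$ is on the small sphere. If $P_\beta$ is
on a dessin which is attached by a node of degree $m$ and does not carry
$P_\alpha$, then $|R|\asymp|\varepsilon|^{-\beta/m}$. Otherwise
$|R|\asymp1$. Summed over ramification profiles with their weights, the poles
contribute
\[
\beta\Big(\sum_js_jM_{\alpha+j,\beta}+\sum_{i+j=\alpha}iF_iM_{j\beta}
+\sum_{i,j}M_{\alpha i}\,is_{i+j}M_{j\beta}\Big),
\]
and the zeros contribute
\[
\sum_j(\beta+j)s_jM_{\beta+j,\alpha}+\sum_{i+j=\beta}ijF_iM_{j\alpha}
+(\alpha+\beta)F_{\alpha+\beta}.
\]
These are the two sides of Eq.~(\ref{master}).

We need three consequences. Fix a color $c$, and write
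$f(X)=\sum_{\alpha\in c}f_\alpha X^\alpha$ and $\theta=X\partial_X$. Put
\[
W=\sum_{j\in c}s_jX^{-j}+\sum_{i\in c}iF_iX^i,\qquad
\phi_\alpha=\delta_{\alpha\in c}\frac{X^{-\alpha}}{\alpha}
-M_{\alpha\cdot}(X),\qquad
V_\alpha=\partial_\alpha W=-\theta\phi_\alpha .
\]
Then
\begin{equation}
(W-L)V=G,\qquad \theta\big[(\tL-W)\phi\big]=0 .
\label{gen}
\end{equation}
In each equation the positive powers of $X$ give Eq.~(\ref{master}) and the
negative powers cancel identically. The constant term of the first is
Eq.~(\ref{euler}). Next let
\[
\Lambda_{\alpha\gamma}(f)=f_{\alpha+\gamma}
+\sum_{i+j=\alpha}iM_{\gamma i}f_j+\sum_{i+j=\gamma}iM_{\alpha i}f_j .
\]
For $\beta\in c$, the derivative of Eq.~(\ref{master}) in $s_\gamma$ is
\[
(LT_{\cdot\beta\gamma})_\alpha-(\tL T_{\cdot\alpha\gamma})_\beta
+\Lambda_{\alpha\gamma}(M_{\cdot\beta})=\beta^{-1}[X^\beta]V_\alpha V_\gamma .
\]
Every term but the first is symmetric in $\alpha,\gamma$. The first is
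therefore symmetric in all three indices, and equals
$(LT_{\cdot\alpha\gamma})_\beta$. With Eq.~(\ref{K}) this gives the positive
powers of
\begin{equation}
V_\alpha V_\gamma=\partial_\gamma G_\alpha+T_{\alpha\gamma\cdot}SV
+\Lambda_{\alpha\gamma}(V)+(\theta W)\,T_{\alpha\gamma\cdot}(X).
\label{prod}
\end{equation}
Again the negative powers agree identically, and the constant term follows
from Eq.~(\ref{euler}).

Set $p_n=[X^0]W^n$ and $a_n=[X^0]W^{n-1}V=\nabla p_n/n$. Take constant terms
in Eqs.~(\ref{gen}) and (\ref{prod}) against $W^{n-1}$, and integrate by
parts. For $n\ge1$ we obtain
\begin{gather}
a_{n+1}=La_n+p_{n-1}G,\qquad \tL a_n=\frac{n-1}{n}\,a_{n+1},
\label{rec}\\
\frac1n\,\partial_\gamma a_{n+1,\alpha}=p_{n-1}\partial_\gamma G_\alpha
+T_{\alpha\gamma\cdot}Sa_n+\Lambda_{\alpha\gamma}(a_n).
\label{trr}
\end{gather}
A monomial of $p_n$ has the same total length $d$ in every color, and has
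$d+n$ factors. Writing $\langle\zeta,f\rangle=\sum\zeta_\alpha f_\alpha$ for a
vector field $\zeta$, it follows that $\langle\cD_c,a_n\rangle$ is the same
for all $c$ and that
\begin{equation}
\sum_{i\low}\epsilon_is_ia_{n,i}=p_n+\kappa\langle\cD,a_n\rangle .
\label{eulern}
\end{equation}
Since $p_0=1$ and $a_1=0$, induction shows that $p_n$ and $a_n$ do not depend
on the color used to define them.

\medskip

We now give the weights numerical values. Let $g_*$ be the supremum of the
$g$ for which $F$, as a series in all the variables of $I$, converges near
$s(g)$. It is positive because the number of dessins grows only exponentially
with the degree. It is finite because there are arbitrarily long capped tubes
with orders five and six. Fix $0<g_0<g_*$. Let $\Omega$ consist of the points
$s\ge s(g_0)$, in a large fixed box, near which $F$ converges. The letter $C$
denotes positive constants.

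On $\Omega$ the matrix $L$ is nonnegative and irreducible. To see this, take
the hexagons of the triangular lattice with sides $1,2,3,1,2,3$ and
$2,4,2,4,2,4$. Their centers are the midpoint of an edge and the center of a
triangle. Divide them by their rotations of order two and three. Join each
quotient, by a band of twelve triangles, to a wheel of six. We get dessins
with vertex orders five and six and a single defect, of type $(1,1)$ or
$(2,1)$. Thus $L_0$ allows the steps $+2,-1$ in color 1, the steps $+3,-1$ in
color 2 and the steps $\pm5,\pm6$ in color 3. The nonzero entries of $M$
between $(3,5)$ and the two defects connect the colors in both directions.

In particular, wherever $\lambda$ is bounded, a nonnegative vector with
$Lv\le\lambda v$ obeys the Harnack inequalities
$v_\alpha\le C_{\alpha\beta}v_\beta$.

\medskip\noindent{\bf(ii)} {\it There are an increasing, locally Lipschitz
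function $\lambda$ on $\Omega$ and positive vectors $v(s)$ such that
$v_\gamma=\partial_\gamma\lambda$ almost everywhere and}
\begin{gather}
(\lambda-L)v=G,\qquad \tL v=\lambda v,\qquad
\sum_{i\low}\epsilon_is_iv_i=\lambda+\kappa\langle\cD_c,v\rangle,
\label{eig}\\
v_\alpha v_\gamma=\partial_\gamma G_\alpha+T_{\alpha\gamma\cdot}Sv
+\Lambda_{\alpha\gamma}(v),
\label{char}
\end{gather}
{\it for all colors $c$, all types $\alpha$ and all $\gamma\in I$.}

Eq.~(\ref{rec}) gives $(\tL-L)a_n\le p_{n-1}G$ coefficientwise. For
$\alpha\in I$, Eq.~(\ref{K}) then bounds $\sum_js_ja_{n,\alpha+j}$ in terms
of $p_{n-1}$ and the components of $a_n$ in $I$. So
$\max_Ia_{n+1}\le C(\max_Ia_n+p_{n-1})$. By Eq.~(\ref{eulern}),
$p_n\le C^n$ locally uniformly in $\Omega$. The components outside $I$ are
finite because $La_n\le a_{n+1}$. Also $W$ converges for small $X$, because
$s_{D_c}^i(iF_i)^{D_c}\le p_{D_c+i}$.

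Up to an exponential factor, $p_n$ is the return probability of a random walk
on $\mathbb Z$, which in color 3 is irreducible and aperiodic. The ratio
limit theorem \cite{ratio} shows that $\lambda=\lim p_{n+1}/p_n$ exists. The
functions $n^{-1}\log p_n$ are convex in $\log s$. Their gradients therefore
converge wherever $s>0$ and $\lambda$ is differentiable. At such points
$a_{n,\gamma}/p_{n-1}\to\partial_\gamma\lambda$ for $\gamma\in I$.

Solving the first of Eqs.~(\ref{rec}) for $a_{n,\alpha+D_c}$ shows
inductively that every component of $a_n/p_{n-1}$ converges. The limit $v$
satisfies Eq.~(\ref{eig}), and it is positive by irreducibility. The same
convexity argument now applies to $n^{-1}\log a_{n+1,\alpha}$, and turns
Eq.~(\ref{trr}) into Eq.~(\ref{char}). With $\alpha=\gamma=e$ this equation
and the Harnack inequalities give $v_e^2\le C(1+v_e)$ locally. So $v$ is
locally bounded, and we pass to the remaining points of $\Omega$ by taking
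limits.

\medskip\noindent{\bf(iii)} {\it The function $\lambda$ is bounded on
$\Omega$.}

This is where negative curvature is essential. Fix a low type $i$, of color
$c$. The numbers $(L_0)_{\alpha\beta}v_\beta/(\lambda v_\alpha)$ are the
transition probabilities of a killed Markov chain on the positive integers.
Start it at $i$, and place it at $0$ when it is killed. Since
$\tL v=\lambda v$ implies $L_0Nv\ge\lambda Nv$, its mean position never
decreases. Its steps are at most $D_c$, so it survives to time $m$ with
probability at least $1/(1+mD_c)$.

Fix $n$ and let $\lambda\ge1$. Take a path of length at most $n$ which ends
with its $D_c$-th step of some size $j$, where $0<j<D_c$. Change the first
$j$ of these steps into $+D_c$ and delete the others. The path stays positive
and keeps its endpoint, and its probability is multiplied by at least
$\lambda/C$. The operation is at most $C_n$ to one, so such paths have total
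probability at most $C_n/\lambda$. Any other path which survives to time
$m\le n$ has made at least $m/(D_c+1)-C$ steps $+D_c$.

Let $Q$ count the steps $+D_c$ made by time $n$ and before the $D_c$-th step
$+i$. Summing the survival probabilities gives
\[
{\bf E}\,Q\ge C^{-1}\log n-C-C_n/\lambda .
\]
Now take a path ending with a step counted by $Q$, and suppose that it has
$k$ steps $+i$. Start it at $D_c$ instead of $i$, and change its last step
into $+i$. It stays positive and keeps its endpoint, so its probability is
multiplied by $s_iv_i/(s_{D_c}v_{D_c})$. The new path ends with its
$(k+1)$-th step $+i$. For each $k<D_c$ the new paths are thus disjoint
events, and
\[
s_iv_i\,{\bf E}\,Q\le D_cs_{D_c}v_{D_c}\le\langle\cD,v\rangle .
\]
Letting $\lambda$ and then $n$ tend to infinity would give
$s_iv_i/\langle\cD,v\rangle\to0$ for every low $i$. As $\kappa>0$, this
contradicts the last of Eqs.~(\ref{eig}).

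\medskip

Put $b=1/v_e$ and $\hv=bv$. The first two of Eqs.~(\ref{eig}) become
\begin{equation}
\cA(\hv,b)=(0,0,1),\qquad
\cA(f,f_0)=\big((L-\lambda)f+f_0G,\ (\tL-\lambda)f,\ f_e\big).
\label{A}
\end{equation}
By (iii), the Harnack inequalities and Eq.~(\ref{euler}), each $\hv_\alpha$,
$F_\alpha$, $G_\alpha$ and $M_{\alpha\gamma}$ with $\gamma\in I$ is bounded
on $\Omega$. So is $b$, since $\lambda v_e\ge G_e$. Letting $g\uparrow g_*$
along a subsequence, we get a solution of Eq.~(\ref{A}) at $s_*=s(g_*)$ with
$\hv>0$ and $b\ge0$. We mark limiting values with a star.

The following facts hold both on $\Omega$ and at $s_*$. Put
$k=(\lambda-L_0)\hv=MNH\hv+bG$. By Eq.~(\ref{euler}), $Ck_\alpha$ dominates
$\alpha F_\alpha$, $G_\alpha$ and $M_{\alpha\gamma}$ for $\gamma\in I$.

For $\alpha>nD_c$ we have $p_n=(L_0^n)_{\alpha\alpha}\le\lambda^n$. Hence
$\min W\le\lambda$ in each color \cite{ratio}. Let $X_c$ be the least
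positive root of $W=\lambda$. Then $W$ decreases on $(0,X_c]$. The terms of
$W(X_c)/\lambda$ are the step probabilities of a walk with nonnegative drift,
the term in $X^{-j}$ giving the step $j$. Two things follow from its
Wiener--Hopf factorization \cite{WH}. The function $X^{D_c}(\lambda-W)$ has
exactly $D_c-1$ zeros in $|X|<X_c$. And the Green function
$\Gamma=\sum_n\lambda^{-n-1}L_0^n$ satisfies $\Gamma_{1\beta}\ge X_c^\beta/C$
for large $\beta$.

Since $\hv\ge\Gamma k$, we conclude that $k(X_c)$ is finite. For any vector
$f$ we have, formally,
\begin{equation}
(\lambda-W)f(X)=((\lambda-L_0)f)(X)-P_f(1/X),
\label{toep}
\end{equation}
where $P_f$ is the polynomial of degree less than $D_c$ formed by the
nonpositive powers in $Wf(X)$. By Pringsheim's theorem $\hv(X)$ converges for
$X<X_c$. For $f=\hv$ the left side is then negative, so
\begin{equation}
k(X)\le P_{\hv}(1/X)\qquad(0<X\le X_c).
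\label{kbound}
\end{equation}

Choose $\rho_c<X_{c*}$ larger than the moduli of the $D_c-1$ zeros at $s_*$.
From now on vectors have the norm
$\|f\|=\sum_c\sum_{\alpha\in c}|f_\alpha|\rho_c^\alpha$. The bounded operator
$\cA$ is a polynomial in the data
\[
z=\big(s,\ \lambda,\ (\alpha F_\alpha),\ G,\ (M_{\cdot i})_{i\low}\big).
\]
On the physical ray $z\to z_*$ in norm, by monotone convergence.

\medskip\noindent{\bf(iv)} {\it At $s_*$ we have $\hv=\Gamma k$, and
$\cA(z_*)$ has a bounded left inverse.}

Let $(f,f_0)$ be real, of finite norm, and annihilated by the first two
components of $\cA$. Then
\[
(\lambda-L_0)f=k_f,\qquad(\lambda-L_0)Nf=-Nk'_f,
\]
where $k_f=MNHf+f_0G$ and $k'_f=MHNf$ are both $O(k)$. Eq.~(\ref{toep})
continues $f(X)$ along $(0,X_c)$. Apply it to $f$ and to $Nf$, and subtract
the second equation from $\theta$ of the first. This gives
\[
-(\theta W)f(X)=\theta(k_f+k'_f)(X)+\mbox{a polynomial in }1/X .
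\]
The right side is integrable up to $X_c$, while $\theta W/(W-\lambda)$ is
not. So the limit of $(\lambda-W)f(X)$ at $X_c$, which exists by
Eq.~(\ref{toep}), is zero.

This applies to $\hv$, and therefore $\Gamma k_f=O(\hv)$ has the same
property. The difference $h=f-\Gamma k_f$ satisfies
$(\lambda-W)h(X)=-P_h(1/X)$. The right side vanishes at the $D_c-1$ interior
zeros and at $X_c$. Thus $P_h=0$ and $f=\Gamma k_f$.

Let $r\le r'$ be the least and greatest values of $f_i/\hv_i$ on low types.
One of the pairs $(f,f_0)-r(\hv,b)$ and $r'(\hv,b)-(f,f_0)$ has a nonnegative
second entry. Its first entry $f'$ is nonnegative on low types, and so
everywhere, since $f'=\Gamma k_{f'}$. But $Lf'\le\lambda f'$ and $f'$ has a
zero component. By irreducibility $f'=0$, and then the second entry vanishes
too. Hence $(f,f_0)$ is a multiple of $(\hv,b)$, and $\cA(z_*)$ is injective.

Finally, $L-\lambda$ is a finite-rank perturbation of three Toeplitz
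operators whose symbols $W-\lambda$ do not vanish on $|X|=\rho_c$. It is
therefore Fredholm \cite{toeplitz}. So $\cA(z_*)$ is left invertible modulo
finite rank, and being injective it is left invertible.

\medskip

If ${\cal B}$ is such an inverse, then near $z_*$
\begin{equation}
(\hv,b)=({\cal B}\cA(z))^{-1}{\cal B}\,(0,0,1)
\label{psi}
\end{equation}
is an analytic function of $z$. From here on we consider only points of
$\Omega$ with $z$ near $z_*$. At such a point, and at slightly larger
weights, $X_c>\rho_c$. So the vector entries of $z$ are power series in $s$
which converge in norm. By (ii) and Eq.~(\ref{psi}), $\lambda$ then solves
the analytic differential equation $\partial_\gamma\lambda=\hv_\gamma/b$. It
is smooth, and analytic along lines. Eq.~(\ref{K}) reads
\begin{equation}
\sum_{i+j=\alpha}i^2F_i\hv_j+\alpha(MS\hv)_\alpha+b\,\alpha G_\alpha
=\sum_jjs_j\hv_{\alpha+j}.
\label{K2}
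\end{equation}
All terms are nonnegative, and $(S\hv)_i\ge1/C$ for low $i$. With
Eq.~(\ref{euler}) this bounds $\|NM_{\cdot\gamma}\|$ for $\gamma\in I$.
Eq.~(\ref{char}) similarly gives $\|T_{\cdot\gamma i}\|\le C/b$ for low $i$.
Therefore
\begin{equation}
\partial_\gamma z=O(1/b).
\label{dz}
\end{equation}

\medskip\noindent{\bf(v)} {\it If $b(s)\ge b_0>0$, then $F$ converges at
$s+h(1,\dots,1)$ for some $h>0$ depending only on $b_0$. Consequently
$b_*=0$.}

For a Taylor series $u=\sum u_mh^m$ put $[u]=\sum_{m\ge1}\|u_m\|h^m$, and let
$Y=[z]$. Call $u$ {\it tame} if $\|u_0\|\le C$ and $[u]\le CY/(1-CY)$
coefficientwise, with $C$ depending only on $b_0$. Sums and products of tame
series are tame. By Eq.~(\ref{psi}) and Cauchy's estimates, so are $\hv$, $b$
and $v$.

Suppose that a finite sum $\sum u^{(i)}w^{(i)}$ is tame, that the $u^{(i)}$
have nonnegative Taylor coefficients, and that the $w^{(i)}$ are tame with
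nonnegative constant terms of norm at least $1/C$. A product of two vectors
of one color means the product of their series in $X$. The norm is additive
and multiplicative on nonnegative vectors. So $\|u^{(i)}_0\|\le C$ and
\[
C^{-1}\sum[u^{(i)}]\le\Big[\sum u^{(i)}w^{(i)}\Big]
+\sum\big(C+[u^{(i)}]\big)[w^{(i)}].
\]
Solving this inequality shows that every $u^{(i)}$ is tame.

Applied to Eq.~(\ref{K2}), this shows that $NG$ and the $NM_{\cdot i}$ with
$i$ low are tame. By Eq.~(\ref{euler}), so is $NM_{\cdot\gamma}$ for every
$\gamma\in I$, and hence so is $\Lambda_{\cdot\gamma}(v)$. Applied to
Eq.~(\ref{char}), it then shows that $T_{\cdot\gamma i}$ and
$\partial_\gamma G$ are tame. Thus $dz/dh$ is tame, and $Y'\le C/(1-CY)$
coefficientwise. It follows that $Y$ converges for $h<1/(2C^2)$. The
coefficients of $F$ are nonnegative, so $F$ converges there as well. If $b_*$
were positive, this would contradict the definition of $g_*$.

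\medskip\noindent{\bf(vi)} {\it If $s\to s_*$ in $\Omega$ with
$\lambda(s)\le\lambda_*$, then $z(s)\to z_*$.}

Here we do not assume in advance that $z$ is near $z_*$. Take a subsequence
along which $\lambda$, $\hv$, the $F_\alpha$ and the $M_{\alpha i}$ converge
componentwise. Call the limiting objects $\lambda'$, $v'$ and $L'$. By Fatou's
lemma the limits of $F_\alpha$ and $M_{\alpha i}$ are at least their values
at $s_*$. Thus
\[
L_*v'\le L'v'\le\lambda'v'\le\lambda_*v' .
\]
Let $r$ be the minimum of $v'_i/\hv_{*i}$ over low types. Since $b_*=0$, we
get $v'\ge r\Gamma k=r\hv_*$ from (iv). The difference is nonnegative, has a
zero component, and satisfies $L_*f\le\lambda_*f$. So it vanishes, and all
the displayed inequalities are equalities. With Eq.~(\ref{euler}), this shows
that $z\to z_*$ componentwise. For fixed $X\in(\rho_c,X_{c*})$ we eventually
have $X_c(s)>X$. The uniform bound (\ref{kbound}) at $X$ then gives
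convergence in norm.

\medskip

We can now find how fast $b$ vanishes. Let
\[
\xi=\cD+\sum_i(Sv)_i\partial_i,\qquad
\omega=\big(vSv+2\langle\cD,v\rangle\big)^{-1/2},\qquad
\Sigma=\hv S\hv .
\]
Thus $\omega=b\,(\Sigma+O(b))^{-1/2}$. A dot will denote differentiation
along $\omega^2\xi$. This direction is useful because Eq.~(\ref{char})
determines the derivative of $M$ along it:
\[
\dot M_{\cdot i}=\hv\,\hv_i/\Sigma+O(b),\qquad \dot\lambda=1+O(b).
\]
The derivatives of $s$ and $(\alpha F_\alpha)$ are $O(b)$, and $\dot G=O(1)$.
Now differentiate Eq.~(\ref{A}). As $\hv NH\hv=\hv HN\hv=\Sigma/2$, we find
$\cA(\dot{\hv},\dot b)=(\frac12\hv,\frac32\hv,0)+O(b)$. By (iv), and since
$b=O(\|z-z_*\|)$, there is a fixed pair $(w,w_0)$ with
\begin{equation}
(\dot{\hv},\dot b)=(w,w_0)+O(\|z-z_*\|),\qquad
\cA(z_*)(w,w_0)=(\tfrac12\hv_*,\tfrac32\hv_*,0).
\label{w}
\end{equation}
For a constant direction $\zeta$, the symmetry of the Hessian of $\lambda$
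gives $\partial_\zeta\omega^{-2}=2\xi\langle\zeta,v\rangle+O(b^{-2})$.
Equivalently,
\begin{equation}
\partial_\zeta\omega=\frac\omega b\Big(\langle\zeta,\hv\rangle\frac{\dot b}{b}
-\langle\zeta,\dot{\hv}\rangle\Big)+O(b).
\label{domega}
\end{equation}
Put $u=\lambda_*-\lambda$. On the physical ray $dg=-b\,du$, so
$z-z_*=O(u)$ by Eq.~(\ref{dz}). Integrating Eq.~(\ref{domega}) with
$\zeta=\partial_e$, the value of $\omega$ on the ray is
\begin{equation}
\omega_0(u)=-\Sigma_*^{-1/2}w_0\,u+O(u^2).
\label{omega0}
\end{equation}
A multicritical point would have $w_0=0$.

\medskip\noindent{\bf(vii)} {\it We have $w_0\ne0$.}

Suppose that $w_0=0$. At $s_*$ the terms in $f_{(1,4)}$ cancel in
\[
((2L-\tL)f)_e=\tfrac32F_{(1,1)}f_{(1,1)}+(M(2NH+HN)f)_e .
\]
So this expression equals $\langle\eta,f\rangle$ for some $\eta\ge0$
supported on low types. Eq.~(\ref{w}) gives
$\langle\eta,w\rangle=1-\frac32=-\frac12$.

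Consider the nonnegative weights $s(g)+\varepsilon\eta$. Starting on the ray
with $u>0$ small, follow a level curve of $\lambda$. Its direction is
$\eta-\langle\eta,\hv\rangle\partial_e$. By (vi), $z$ remains near $z_*$
while $\varepsilon$ is small. By Eq.~(\ref{domega}),
\begin{equation}
\omega(u,\varepsilon)=\omega_0(u)+(\nu+o(1))\,\varepsilon,\qquad
\nu=\tfrac12\Sigma_*^{-1/2},
\label{shift}
\end{equation}
as $(u,\varepsilon)\to0$. In particular $\omega$ increases along the curve,
so by (v) the curve cannot leave $\Omega$. Eq.~(\ref{shift}) therefore holds
for all small $u>0$ and $\varepsilon\ge0$.

By Eq.~(\ref{char}) with $\alpha=\gamma=e$, and Eq.~(\ref{dz}),
\begin{equation}
J\equiv\sum_{i\low}(S\hv)_{*i}\,T_{eei}=\frac{1+o(1)}{b}
\qquad(z\to z_*).
\label{J}
\end{equation}
This does not depend on our assumption about $w_0$. The series $J$ has
nonnegative coefficients, so $\log J$ is convex in $\log g$ at fixed
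$\varepsilon$. Moreover $\log J=-\log\omega+{\rm const}+o(1)$, and
$d\log g=-(C_1+o(1))\,\omega\,du$ for a constant $C_1>0$.

Since $\omega_0=O(u^2)$, there are arbitrarily small $u$ such that
$\omega_0(u')\le(u'/u)^{3/2}\omega_0(u)$ for all $u'\le u$. For such a $u$,
take $\varepsilon=\omega_0(u)/\nu$. Up to $o(1)$, the ratio
$\omega(u',\varepsilon)/\omega_0(u)$ equals $2$ at $u'=u$, lies in $[1,2]$
for $u'\le u$, and lies in $[1,\frac{65}{64}]$ for $u'\le u/16$.

Measure the mean slope of $\log J$ against $\log g$ in units of
$1/(C_1u\,\omega_0(u))$. Between $u'=u$ and $u'=u/16$ it is asymptotically at
least $\frac12\log\frac{128}{65}>\frac13$. Between $u'=u/16$ and $u'=u^2$,
where $g$ is larger, it is asymptotically at most
$16\log\frac{65}{64}<\frac14$. This contradicts convexity, and proves (vii).

\medskip

Eq.~(\ref{omega0}) now gives $b\asymp u$ on the physical ray. Hence
$g_*-g\asymp u^2$, and by Eq.~(\ref{J})
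\begin{equation}
\sum_{i\low}\partial_g^2F_i\asymp(g_*-g)^{-1/2}.
\label{defect}
\end{equation}
This is the pure gravity singularity for surfaces with one defect of low
type. By Eq.~(\ref{euler}) it implies $\partial_g^3F\le C(g_*-g)^{-1/2}$.

In the second part of this letter we prove the reverse inequality. We must
show that surfaces without a defect are not much rarer than those with one.

\medskip\noindent{\bf(viii)} {\it On the physical ray,
$\partial_g^2F_i\le C(1+\partial_g^3F)$ for every low type $i$ and
$g_0\le g<g_*$.}

The {\it angle} of a boundary vertex is the number of triangle corners at it.
We first construct caps. Given a simple boundary cycle and integers
$n_i\ge2$, not all equal to 2, attach one triangle to each boundary edge and
a fan of $n_i-2$ triangles at the $i$-th vertex. This layer adds $n_i$
corners at that vertex. The new boundary is simple and has length
$\sum(n_i-2)$. Its angles are $2$ inside a fan, and $3+m$ where two fans are
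separated by $m$ vertices with $n_i=2$.

Suppose that at most two of the $n_i$ equal 2, and that if two do, then some
$n_i\ge4$. The new angles $a$ then lie between 2 and 5. At most one equals 5,
and in that case the length is at least two. A second layer with $n=7-a$
leaves angles between 2 and 4. A third with $n=3$ leaves all angles equal to
3. The length can now be changed by one, using a layer in which a single $n$
is 4 or 2 and the rest are 3, followed by a layer with $n=3$. When the length
is five we close the surface with a wheel. All new vertices have order five,
six or seven.

If the original angles $a_i$ are at most $D-2$, take $n_i=7-a_i$ when
$a_i\le4$ and $n_i=2$ otherwise. The boundary vertices then acquire allowed
orders. The construction applies when the length is one or two and some angle
is at most 4. It also applies when the length is three and some angle is at
most 3, or the length is four and two angles are at most 3. Call these
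boundaries {\it cappable}. A loop of angle $a\le D-3$ can also be capped,
with $n=\max(3,7-a)$.

We now remove the defects, ignoring finitely many very small dessins. A
marked vertex of order at least five needs no repair. Let $p$ be a marked
vertex of order $q\le4$. If $p$ lies on a loop, cut along it and cap both
sides. If it lies on no loop but on a double edge, do the same. This is
possible because the angles at the other end of the double edge are both at
least 2, and so at most $D-2$. Indeed an angle 1 would put a loop at $p$.

Otherwise, removing the triangles at $p$ leaves a simple boundary of length
$q$ with angles at most $D-2$. If it is cappable, we cap it. Suppose it is
not. For $q=4$, two opposite angles are at least 4, and we fill the hole with
two triangles, giving these vertices one corner each. For $q=3$, all angles
are at least 4, and we insert one triangle. For $q=2$, both angles are at
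least 5, and we glue the two sides together.

For $q=1$, and for the defects $(1,1)$ and $(2,1)$, we have a surface bounded
by a loop of angle $a\le D$. If $a\le4$ we cap it. Otherwise we remove the
triangle on the loop. If its third vertex is the boundary vertex itself, two
loops of total angle $a-3$ remain, and we cap both. If not, we obtain a
simple boundary of length two, one of whose angles is $a-2\in[3,D-2]$. Either
it is cappable, or gluing its sides leaves at most one vertex of forbidden
order. That vertex has order 3 or 4, a case already settled.

There remains the digon, of type $(2,2)$. If its two vertices coincide, its
removal leaves two loops of angle at most $D-3$, which we cap. If they are
distinct, the boundary is either cappable, or gluing leaves at most one
vertex of forbidden order, and that order is at most four.

In every case a bounded modification produces one or two closed
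triangulations with allowed orders. The weight changes by a bounded factor.
The original dessin can be recovered from one marked edge on each piece and a
bounded amount of further information. So the coefficients of $F_i$ are
bounded by a constant times a finite sum of shifted coefficients of
$\cD F+(\cD F)^2$. Since $\partial_gF$ and $\partial_g^2F$ are bounded, two
differentiations give (viii).

\medskip

Together with Eq.~(\ref{defect}) this shows that
$\partial_g^3F\asymp(g_*-g)^{-1/2}$. That is Eq.~(\ref{main}), with
$\mu_c=-3\log g_*$.

To deduce Eq.~(\ref{tail}), put $m_A=A^3Z(A)e^{-\mu_cA}$. Taking
$\mu-\mu_c=1/n$ gives $\sum_{A\le n}m_A\le C\sqrt n$. The upper bound follows
by summing over dyadic intervals. Next take $\mu-\mu_c=1/(Kn)$. The terms
with $A<n$ or $A>K^2n$ contribute at most $C\sqrt n$ to $-Z'''$, uniformly in
$K\ge1$, while the total is at least $\sqrt{Kn}/C$. For a large fixed $K$ it
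follows that $\sum_{n\le A\le K^2n}m_A\ge\sqrt n$. This gives the lower bound
and completes the proof.

\medskip

We have shown that a cut-off on the coordination number leaves the string
susceptibility of pure gravity unchanged as soon as it permits any negative
curvature. Seven is the exact threshold, since with orders five and six the
number of triangulations grows like $A^9$ \cite{convex}. The weights $t_q$
are arbitrary, so no action of the form $\sum_if(q_i)$ with finite couplings
can change the exponent. In particular an $R^2$ term produces neither a flat
phase nor a multicritical point. This extends the conclusion of \cite{KSW} to
lattices of bounded curvature.

Three questions remain open. Eq.~(\ref{tail}) controls $Z(A)$ on average, and
we have not shown that $A^{7/2}e^{-\mu_cA}Z(A)$ converges. The identity
(\ref{master}) counts all gluings, so excluding loops and multiple edges
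needs a further argument. Finally, we have not treated the Ising model, for
which the evidence is still the simulation of \cite{BCT}.

\begin{thebibliography}{99}

\bibitem{generic}
W.T.~Tutte, Canad.\ J.\ Math.\ 14 (1962) 21;
P.~Di Francesco, P.~Ginsparg and J.~Zinn-Justin, Phys.\ Rep.\ 254 (1995) 1.

\bibitem{BCT}
M.J.~Bowick, S.M.~Catterall and G.~Thorleifsson, {\it Minimal Dynamical
Triangulations of Random Surfaces}, Phys.\ Lett.\ B391 (1997) 305.

\bibitem{DI}
P.~Di Francesco and C.~Itzykson, Ann.\ Inst.\ H.\ Poincar\'e Phys.\ Th\'eor.\
59 (1993) 117.

\bibitem{KSW}
V.A.~Kazakov, M.~Staudacher and T.~Wynter, Nucl.\ Phys.\ B471 (1996) 309;
V.~Kazakov and F.~Levkovich-Maslyuk, arXiv:2110.10104.

\bibitem{COT}
S.M.~Carroll, M.E.~Ortiz and W.~Taylor, Nucl.\ Phys.\ B468 (1996) 383.

\bibitem{lower}
Z.~Gao and N.C.~Wormald, Ann.\ Comb.\ 6 (2002) 313;
O.~Bernardi, {\it On Triangulations with High Vertex Degree},
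arXiv:math/0601678.

\bibitem{convex}
W.P.~Thurston, Geom.\ Topol.\ Monogr.\ 1 (1998) 511;
P.~Engel and P.~Smillie, Geom.\ Topol.\ 22 (2018) 2839;
P.~Engel, J.~Goedgebeur and P.~Smillie, arXiv:2304.01655.

\bibitem{KM}
M.~Kontsevich and Yu.~Manin, Commun.\ Math.\ Phys.\ 164 (1994) 525.

\bibitem{P2}
P.~Di Francesco and C.~Itzykson, {\it Quantum Intersection Rings},
hep-th/9412175; G.~Tian and D.~Wei, arXiv:1609.06425;
S.~Guo, G.~Tian and T.~Xu, arXiv:2608.18883.

\bibitem{Rossi}
P.~Rossi, arXiv:0808.2626.

\bibitem{HM}
J.~Harris and D.~Mumford, Invent.\ Math.\ 67 (1982) 23. Near a node of local
degree $m$, an admissible cover maps $xx'=\delta$ to $yy'=\delta^m$ by
$y=x^m$, $y'=x'^m$. The count of transpositions is the cut-and-join count of
I.P.~Goulden and D.M.~Jackson, Proc.\ Amer.\ Math.\ Soc.\ 125 (1997) 51.

\bibitem{ratio}
For an irreducible random walk on $\mathbb Z$ with step law $\pi$ and return
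probabilities $r_n$, one has
$\limsup r_n^{1/n}=\min_{x>0}\sum_j\pi_jx^j$. If the walk is aperiodic,
$r_{n+1}/r_n$ converges to this number. See C.~Stone, Trans.\ Amer.\ Math.\
Soc.\ 125 (1966) 86; P.~Gerl, Arch.\ Math.\ 31 (1978) 611 and Ast\'erisque 74
(1980) 7; R.~Dougall and R.~Sharp, Int.\ Math.\ Res.\ Not.\ (2024),
doi:10.1093/imrn/rnae014.

\bibitem{WH}
W.~Feller, {\it An Introduction to Probability Theory and its Applications},
Vol.~II, Chs.~XI, XII and XVIII. Take an irreducible walk on $\mathbb Z$ with
nonnegative mean and largest step $D$. Then
$1-\sum_j\pi_jx^{-j}=(1-\sum_{j=1}^D\ell_jx^{-j})(1-B(x))$. Here $\ell$ is
the probability law of the strict ascending ladder height, and $|B|<1$ for
$|x|<1$. The first factor has a simple zero at $1$ and $D-1$ zeros in
$|x|<1$. By the renewal theorem, the probability that a large integer is a
ladder point tends to a positive limit. This gives the bound on $\Gamma$.

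\bibitem{toeplitz}
A Toeplitz operator on $\ell^1$ is Fredholm if its symbol is an absolutely
convergent Fourier series without zeros. See I.C.~Gohberg and I.A.~Fel'dman,
{\it Convolution Equations and Projection Methods for their Solution}
(Amer.\ Math.\ Soc., 1974), Ch.~I.

\end{thebibliography}
\end{document}
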